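\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{esint}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\tg}{\tilde{\boldsymbol{g}}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
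\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Strain-limiting dynamic fracture]{Strain-limiting dynamic fracture: well-posedness and the sharp exponent for the Neumann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a phase-field model of dynamic fracture for a solid with the strain-limiting constitutive relation $\beps(\bu_t+\alpha\bu)=(1+|\bT|^a)^{-1/a}\bT$, on a Lipschitz domain in $\R^d$ with mixed Dirichlet--Neumann boundary conditions. Patel constructed solutions after adding a high-order rate-dependent term to the phase-field problem. They satisfy an energy inequality, and the Neumann condition up to a penalisation. We remove the rate-dependent term and prove existence with an exact energy balance for all $a>0$ and $d\geq2$. The solution is unique if $a\geq1-\frac4d$, hence for every $a$ if $d\leq4$. We then show that the penalisation vanishes if $a<\frac1{d-1}$, and also at $a=\frac1{d-1}$ for a natural class of tractions. For every $a>\frac1{d-1}$ we give a Lipschitz domain and smooth data for which it does not vanish. The same threshold holds for Patel's solutions.
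\end{abstract}
\maketitle

\section{Introduction}

This work concerns the growth of cracks in a viscoelastic body whose strain stays bounded however large the stress becomes. We first recall the constitutive theory and the fracture model, and then describe what is known when the two are combined.

Rajagopal's implicit constitutive theory \cite{Ra} allows the linearised strain $\beps(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ to depend nonlinearly on the Cauchy stress $\bT$. The standard strain-limiting relation of Kelvin--Voigt type is
\begin{equation}\label{const}
\beps(\bu_t+\alpha\bu)=F(\bT):=\frac{\bT}{(1+|\bT|^a)^{1/a}},\qquad \alpha,a>0.
\end{equation}
Since $F$ is bounded, the natural estimate for the stress is in $L^1$, and approximate stresses may concentrate. For the steady problem, Beck, Bul\'i\v cek, M\'alek and S\"uli \cite{BBMS} showed that there is nevertheless an integrable stress which satisfies the balance law in the interior. The concentrations leave only a penalisation $\tg$ in the Neumann condition. The evolution problem without fracture was solved in \cite{BPSS1} for periodic data and in \cite{BPSS2} for Dirichlet data.

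In the phase-field model of dynamic fracture of \cite{BLR,LOS}, the crack is described by a function $v$ with values in $[0,1]$. This function decreases in time, and at each instant it minimises the Ambrosio--Tortorelli functional \cite{AT} among all smaller functions. Larsen, Ortner and S\"uli \cite{LOS} proved existence and an energy-dissipation equality for linear Kelvin--Voigt materials. Caponi \cite{Ca} treated linear elasticity by adding a rate-dependent term $(v_t,\cdot)_{H^k}$ to the minimisation problem. For nonlinear Kelvin--Voigt materials with a prescribed crack, see \cite{CCS}.

The work closest to ours is that of Patel \cite{P}, who combined this model with \eqref{const}. Her existence theorem leaves three points open. First, it requires the rate-dependent term with $k>\frac d2+1$, which is introduced because no bound on $\nabla v$ was available without it. Second, if the Neumann boundary is non-empty, the traction condition holds only up to a penalisation, and the energy balance only as an inequality. Third, uniqueness is not known.

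Information on the penalisation comes mainly from scalar problems. In steady anti-plane shear, the Airy function turns the traction problem into a Dirichlet problem with linear growth, whose data need not be attained on a non-convex domain \cite{BMRW,BBMS}. For scalar Dirichlet problems on regular domains, Beck, Bul\'i\v cek and Maringov\'a \cite{BBM} used barriers to find the sharp condition for attainment, which for \eqref{const} reads $a\leq1$. Recent results under curvature conditions on the boundary are in \cite{Me}. We know of no sharp condition for the system with the symmetric gradient, even in the steady case.

We have two main results. In Section \ref{sec:wp} we prove that the problem \emph{without} a rate-dependent term has a solution for every $a>0$ and $d\geq2$. It satisfies an energy-dissipation equality that includes the work of $\tg$, and it is unique if $a\geq1-\frac4d$. We do not regularise $F$ in the evolution problem, so the elastic energy density is bounded throughout the construction. The phase field can then be controlled by comparison and by the Lewy--Stampacchia inequality. These tools were applied to uncoupled irreversible equations by Akagi and Sato \cite{AS,Sa}.

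In Section \ref{sec:neu} we prove that the threshold for attainment of the Neumann condition on Lipschitz domains is
\[
a=\frac1{d-1}.
\]
Up to this value $\tg=0$, and the energy-dissipation equality holds in the form sought in \cite{P}. Above it, both statements fail for some smooth data. The exponent arises because a stress in equilibrium can concentrate on a curve but on no smaller set, while $\rho^{-1/a}$, with $\rho$ the distance to a curve, is integrable exactly when $a>\frac1{d-1}$.

Three limitations remain. We do not prove uniqueness when $d\geq5$ and $a<1-\frac4d$. At the endpoint $a=\frac1{d-1}$ we assume that the traction is the normal trace of a symmetric $H^1$ field. Finally, our counterexample is an annulus if $d=2$ but has an edge if $d\geq3$, so for smooth domains with $d\geq3$ the threshold may be larger.

\subsection{Notation and auxiliary results}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain with outward normal $\mathbf n$. Let $\Gamma_D\subset\partial\Omega$ be non-empty and relatively open, and put $\Gamma_N=\partial\Omega\setminus\overline{\Gamma_D}$ and $\delta(x)=\dist(x,\partial\Omega)$. We fix $T,\alpha,a,\epsilon,\eta>0$ and write $Q=(0,T)\times\Omega$ and $\bar a=\min\{a,1\}$. We use the cone property in the following form. For each $x_0\in\overline\Omega$ there are $R,c,h_0>0$ and a ball $\mathcal D\subset B_1(0)$ such that
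\begin{equation}\label{cone}
B_{ch}(x+hy)\subset\Omega\quad\text{for all }x\in\overline\Omega\cap B_{2R}(x_0),\ y\in\mathcal D,\ 0<h\leq h_0.
\end{equation}

The norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$ are $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$, and $(\cdot,\cdot)$ is the $L^2$ inner product. We write $H^1_D$ for the scalar or vector $H^1$ functions with zero trace on $\Gamma_D$, $H^{-1}_D$ for the dual, and $H^1_{D+1}=1+H^1_D$. The Korn--Poincar\'e inequality $\|\bpsi\|_{1,2}\leq C\|\beps(\bpsi)\|_2$ holds on $H^1_D$. Our test space is
\[
X=\{\bpsi\in H^1_D:\beps(\bpsi)\in L^\infty\},\qquad\|\bpsi\|_X=\|\beps(\bpsi)\|_\infty.
\]
Its closed unit ball is $K$, and $\|L\|_*=\sup_{\bpsi\in K}\langle L,\bpsi\rangle$. The symmetrised tensor product is $\odot$. We recall that
\begin{equation}\label{second}
\partial_j\partial_k\psi_i=\partial_j\beps(\bpsi)_{ik}+\partial_k\beps(\bpsi)_{ij}-\partial_i\beps(\bpsi)_{jk}.
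\end{equation}

Let $\lambda(s)=(1-s^a)^{-1/a}$ for $0\leq s<1$ and $\lambda(s)=\infty$ for $s\geq1$. For a symmetric matrix $\bE$ put $\lambda(\bE)=\lambda(|\bE|)$. The inverse of $F$ and its convex potential are
\[
F^{-1}(\bE)=\lambda(\bE)\bE,\qquad\varphi^*(\bE)=\int_0^{|\bE|}s\lambda(s)\dd s.
\]
We have $(s\lambda(s))'=\lambda(s)^{1+a}$. Hence, if $\bE=F(\bT)$,
\begin{equation}\label{growth}
\lambda(\bE)=(1+|\bT|^a)^{1/a}\simeq1+|\bT|,\qquad\varphi^*(\bE)\leq C\int_0^{|\bT|}(1+\tau)^{-a}\dd\tau.
\end{equation}

\begin{lemma}\label{lem:mono}
If $\bE_i=F(\bT_i)$ and $b_i\geq\eta$ for $i=1,2$, then
\[
(b_1\bT_1-b_2\bT_2):(\bE_1-\bE_2)\geq\frac\eta2|\bE_1-\bE_2|^2-\frac{|b_1-b_2|^2}{2\eta}\min_i\lambda(\bE_i)^{1-\bar a}.
\]
\end{lemma}
\begin{proof}
Write $s_i=|\bE_i|$ and $\lambda_i=\lambda(s_i)$, and assume $s_1\geq s_2$. The left-hand side equals
\[
(b_1\lambda_1s_1-b_2\lambda_2s_2)(s_1-s_2)+(b_1\lambda_1+b_2\lambda_2)(s_1s_2-\bE_1:\bE_2).
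\]
The first term is at least $\eta\lambda_2^{1+a}(s_1-s_2)^2-|b_1-b_2|\lambda_2(s_1-s_2)$. Now use Young's inequality, $\lambda_i\geq1$, and $|\bE_1-\bE_2|^2=(s_1-s_2)^2+2(s_1s_2-\bE_1:\bE_2)$.
\end{proof}

Elements of $X$ need not be Lipschitz. The following substitute is proved in the Appendix.

\begin{lemma}\label{lem:dens}
Every $\bpsi\in K$ is continuous on $\overline\Omega$, with $\|\bpsi\|_\infty\leq C$ and
\[
|\bpsi(x)-\bpsi(x')|\leq C|x-x'|\big(1+\big|\log|x-x'|\big|\big).
\]
Let $\Sigma=\overline{\Gamma_D}$ or $\Sigma=\partial\Omega$. If $\bpsi\in X$ vanishes on $\Sigma$, there are $\bpsi_j\in C^\infty(\overline\Omega)^d$, each vanishing near $\Sigma$, which are bounded in $X$ and converge to $\bpsi$ in $H^1$.
\end{lemma}

If $L\in H^{-1}_D$ and $\bS\in L^1$, then by dominated convergence the functional $\bpsi\mapsto\langle L,\bpsi\rangle-\int_\Omega\bS:\beps(\bpsi)\dd x$ is continuous along sequences that are bounded in $X$ and convergent in $H^1$. Every penalisation below has this form.

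\section{Strain-limiting fracture without a rate-dependent term}\label{sec:wp}

Let $b(v)=v^2+\eta$. We seek a triple $(\bu,\bT,v)$ such that
\begin{equation}\label{prob}
\begin{aligned}
&\bu_{tt}=\diver(b(v)\bT)+\boldf,\quad\beps(\bu_t+\alpha\bu)=F(\bT),\quad v_t\leq0&&\text{in }Q,\\
&\bu=\mathbf0,\quad v=1&&\text{on }(0,T)\times\Gamma_D,\\
&b(v)\bT\mathbf n=\bg&&\text{on }(0,T)\times\Gamma_N,\\
&\bu(0)=\bu_0,\quad\bu_t(0)=\bu_1,\quad v(0)=v_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
together with an energy balance and the minimisation problem
\begin{equation}\label{min}
\mathcal E(\bu(t),v(t))+\mathcal H(v(t))=\min\big\{\mathcal E(\bu(t),\hat v)+\mathcal H(\hat v):\hat v\in H^1_{D+1},\ \hat v\leq v(t)\big\}.
\end{equation}
The elastic energy, the surface energy, the load and the total energy are those of \cite{P}:
\begin{gather*}
\mathcal E(\bu,v)=\int_\Omega\frac{b(v)}\alpha\varphi^*(\beps(\alpha\bu))\dd x,\qquad\mathcal H(v)=\frac1{4\epsilon}\|1-v\|_2^2+\epsilon\|\nabla v\|_2^2,\\
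\langle l,\bpsi\rangle=\int_\Omega\boldf\cdot\bpsi\dd x+\int_{\Gamma_N}\bg\cdot\bpsi\dd S,\qquad\mathcal F=\tfrac12\|\bu_t\|_2^2+\mathcal E(\bu,v)+\mathcal H(v)-\langle l,\bu\rangle.
\end{gather*}
We write $\bw=\bu_t+\alpha\bu$, $\bw_0=\bu_1+\alpha\bu_0$ and $\bE=\beps(\bw)$. The assumptions on the data are as follows.
\begin{itemize}
\item[(H1)] $\bu_0,\bu_1\in X$, $C_*:=\|\beps(\alpha\bu_0)\|_\infty<1$ and $\varphi^*(\beps(\bw_0))\in L^1(\Omega)$.
\item[(H2)] $l\in W^{1,1}(0,T;H^{-1}_D)$, and for a.e.\ $t$ the restriction of $l(t)$ to $C_c^\infty(\Omega)^d$ is a function $\boldf(t)\in L^2_{loc}(\Omega)^d$.
\item[(H3)] $v_0\in H^1_{D+1}$, $0\leq v_0\leq1$, the pair $(\bu_0,v_0)$ satisfies \eqref{min}, and for some $q\in(d,\infty)$
\begin{equation}\label{reg}
\Big|\int_\Omega\nabla v_0\cdot\nabla\chi\dd x\Big|\leq C\big(\|\chi\|_{q'}+\|\chi\|_{L^{q'}(\partial\Omega)}\big)\quad\text{for all }\chi\in H^1_D.
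\end{equation}
\end{itemize}
Condition \eqref{reg} holds if $v_0$ is the unconstrained minimiser of $\mathcal E(\bu_0,\cdot)+\mathcal H$. It also holds if $v_0\in W^{2,q}(\Omega)$, and so for the data $v_0\in H^k(\Omega)$, $k>\frac d2+1$, of \cite{P}.

\begin{definition}\label{def}
A \emph{weak energy solution} is a triple with
\[
\bu\in W^{2,2}(0,T;L^2)\cap W^{1,\infty}(0,T;H^1_D),\quad\bT\in L^2(0,T;L^1),\quad v-1\in W^{1,\infty}(0,T;H^1_D)
\]
which satisfies the initial conditions, \eqref{const}, $0\leq v\leq1$ and $v_t\leq0$ a.e.\ in $Q$, and the following.
\begin{itemize}
\item[(i)] For a.e.\ $t$, the penalisation $\tg(t)\in X^*$ defined by
\begin{equation}\label{weak}
\int_\Omega\bu_{tt}\cdot\bpsi+b(v)\bT:\beps(\bpsi)\dd x=\langle l-\tg,\bpsi\rangle,\qquad\bpsi\in X,
\end{equation}
vanishes on every $\bpsi\in X$ with $\bpsi|_{\partial\Omega}=\mathbf0$, and $\langle\tg,\bw\rangle=\|\tg\|_*$.
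\item[(ii)] The minimisation problem \eqref{min} holds for every $t\in[0,T]$.
\item[(iii)] For every $t\in[0,T]$,
\begin{equation}\label{energy}
\mathcal F(t)+\int_0^t\!\!\int_\Omega b(v)\big[\bT-F^{-1}(\beps(\alpha\bu))\big]:\beps(\bu_t)\dd x\dd s+\int_0^t\langle l_t,\bu\rangle+\langle\tg,\bu_t\rangle\dd s=\mathcal F(0).
\end{equation}
\end{itemize}
\end{definition}

Thus $b(v)\bT\mathbf n=\bg-\tg$ on $\Gamma_N$, and $\tg=0$ if $\Gamma_N=\emptyset$. As observed in \cite{P}, the identity
\begin{equation}\label{memory}
\beps(\alpha\bu(t))=\mathrm e^{-\alpha t}\beps(\alpha\bu_0)+\int_0^t\alpha\mathrm e^{\alpha(s-t)}\bE(s)\dd s
\end{equation}
and $|\bE|\leq1$ give $|\beps(\alpha\bu)|\leq C_{**}:=1-\mathrm e^{-\alpha T}(1-C_*)<1$. Therefore
\begin{equation}\label{diss}
\langle\tg,\bu_t\rangle=\langle\tg,\bw-\alpha\bu\rangle\geq(1-C_{**})\|\tg\|_*.
\end{equation}
So the penalisation dissipates energy, and its term can be dropped from \eqref{energy} if and only if $\tg=0$.

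\begin{theorem}\label{thm:wp}
Let $d\geq2$ and $a>0$, and assume \textup{(H1)--(H3)}.
\begin{itemize}
\item[(a)] There exists a weak energy solution. Every weak energy solution satisfies $v_t\in L^\infty(Q)$, and $v(t)$ satisfies \eqref{reg} uniformly in $t$.
\item[(b)] If $a\geq1-\frac4d$, in particular if $d\leq4$, the solution is unique.
\item[(c)] Suppose also that $l\in W^{1,2}(0,T;H^{-1}_D)$, that $\bT_0:=F^{-1}(\beps(\bw_0))\in L^1$, and that there is $\bu_2\in L^2$ with $\int_\Omega\bu_2\cdot\bpsi+b(v_0)\bT_0:\beps(\bpsi)\dd x=\langle l(0),\bpsi\rangle$ for all $\bpsi\in X$. Then $\bu_{tt}\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_D)$ and $\bT\in L^\infty(0,T;L^1)$.
\end{itemize}
\end{theorem}

Part (c) recovers the time regularity of \cite{P} under a weak form of the compatibility condition imposed there. We first study the stress at a fixed time. We then solve for each of $\bu$ and $v$ when the other is given, and finish with a fixed point argument.

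\subsection{The stress at a fixed time}\label{sec:static}
In this subsection and the next, $b$ is a given weight with $\eta\leq b\leq1+\eta$. For $L\in H^{-1}_D$ let
\[
J(\bpsi)=\int_\Omega b\,\varphi^*(\beps(\bpsi))\dd x-\langle L,\bpsi\rangle,\qquad\bpsi\in H^1_D.
\]
This functional is infinite outside $K$. The next two results are weighted versions of results of \cite{BBMS}, from which we also take the idea of renormalising the stress.

\begin{lemma}\label{lem:EL}
A function $\bw\in K$ with strain $\bE$ minimises $J$ if and only if $|\bE|<1$ a.e., $\bT:=F^{-1}(\bE)\in L^1$, and the functional
\[
\langle\tg,\bpsi\rangle:=\langle L,\bpsi\rangle-\int_\Omega b\bT:\beps(\bpsi)\dd x
\]
satisfies $\langle\tg,\bw\rangle=\|\tg\|_*$. In that case $\|\lambda(\bE)\|_1\leq C(1+\|L\|_*)$.
\end{lemma}
\begin{proof}
Sufficiency follows from convexity. Let $\bw$ be the minimiser. Comparing it with $(1-s)\bw$ and letting $s\downarrow0$, monotone convergence gives $\int b\lambda(\bE)|\bE|^2\leq\langle L,\bw\rangle$. This proves the bound. If $\|\bpsi\|_X<1$, the quotients $s^{-1}[\varphi^*(\bE+s\beps(\bpsi-\bw))-\varphi^*(\bE)]$ are integrable for $s=1$ and decrease to $\bT:\beps(\bpsi-\bw)$ as $s\downarrow0$. Hence $\langle\tg,\bpsi-\bw\rangle\leq0$, and we take the supremum over $\bpsi$.
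\end{proof}

\begin{proposition}\label{prop:int}
Let $\bw$ minimise $J$. Suppose that $b$ is locally Lipschitz in $\Omega$ and that $L$ is given on $C_c^\infty(\Omega)^d$ by $\boldf\in L^2_{loc}$. Then $\langle\tg,\bpsi\rangle=0$ for every $\bpsi\in X$ that vanishes on $\partial\Omega$.
\end{proposition}
\begin{proof}
Define $\varphi^*_n$ and $J_n$ by replacing $\lambda$ with $\lambda_n=\min\{\lambda,n\}$. Let $\bw_n$ minimise $J_n$ on $H^1_D$, and put $\bE_n=\beps(\bw_n)$, $\Lambda_n=b\lambda_n(\bE_n)$ and $\bS_n=\Lambda_n\bE_n$. Since $\varphi_n^*-\frac12|\cdot|^2$ is convex,
\[
J_n(\bw_n)+\tfrac\eta2\|\bE_n-\bE\|_2^2\leq J_n(\bw)\leq J(\bw).
\]
So $(\bw_n)$ is bounded in $H^1$. As $J_n\uparrow J$ and each $J_n$ is weakly lower semi-continuous, $\liminf J_n(\bw_n)\geq\min J$. Thus $\bE_n\to\bE$ in $L^2$, and a.e.\ along a subsequence. Testing the Euler--Lagrange equation with $\bw_n$ gives $\|\Lambda_n\|_1\leq C$.

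The map $\bE\mapsto\lambda_n(\bE)\bE$ is Lipschitz and strongly monotone. The usual difference quotient argument therefore gives $\bw_n\in H^2_{loc}$ and $\bS_n\in H^1_{loc}$, with $-\diver\bS_n=\boldf$. For $\zeta\in C_c^\infty(\Omega)$ we have
\[
\int_\Omega\zeta^2\diver\bS_n\cdot\Delta\bw_n\dd x=\int_\Omega\partial_k(\zeta^2\bS_n):\partial_k\bE_n-(\bS_n\nabla\zeta^2)\cdot\Delta\bw_n\dd x,
\]
by two integrations by parts for smooth fields, and then by density. Since $\lambda_n$ is non-decreasing, $\partial_k\bS_n:\partial_k\bE_n\geq\Lambda_n|\nabla\bE_n|^2-C|\nabla b||\bS_n||\nabla\bE_n|$. Also $|\Delta\bw_n|\leq C|\nabla\bE_n|$ by \eqref{second}. Young's inequality yields
\[
\int_\Omega\zeta^2\Lambda_n|\nabla\bE_n|^2\dd x\leq C(\zeta)\int_\Omega\Lambda_n|\bE_n|^2+\zeta^2|\boldf|^2\dd x\leq C(\zeta).
\]
Hence $\Lambda_n|\nabla\bE_n|$ is bounded in $L^1_{loc}$.

For large $j$ choose $G_j\in C_c^1([0,\infty);[0,1])$ with $G_j=1$ on $[0,j]$ and $|sG_j'(s)|\leq1/j$. Where $G_j'(\Lambda_n)\neq0$ we have $|\bE_n|>\frac12$. There $\lambda_n$ is Lipschitz, and the equation reads $\bE_n\nabla\Lambda_n=-\boldf-\Lambda_n\diver\bE_n$. Testing with $G_j(\Lambda_n)\bpsi$, $\bpsi\in C_c^\infty(\Omega)^d$, we get
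\[
\Big|\int_\Omega G_j(\Lambda_n)\big(\bS_n:\beps(\bpsi)-\boldf\cdot\bpsi\big)\dd x\Big|=\Big|\int_\Omega\Lambda_nG_j'(\Lambda_n)(\boldf+\Lambda_n\diver\bE_n)\cdot\bpsi\dd x\Big|\leq\frac{C(\bpsi)}j.
\]
Let $n\to\infty$, using that $\Lambda_nG_j(\Lambda_n)$ is bounded, and then let $j\to\infty$. This gives $\langle\tg,\bpsi\rangle=0$. Lemma \ref{lem:dens} with $\Sigma=\partial\Omega$ completes the proof.
\end{proof}

\subsection{The displacement for a given phase field}

\begin{proposition}\label{prop:u}
Assume \textup{(H1)} and \textup{(H2)}, and suppose that $0\leq b(s)-b(t)\leq M(t-s)$ for $s\leq t$. There is a unique $\bu\in W^{2,2}(0,T;L^2)\cap W^{1,\infty}(0,T;H^1_D)$ with the given initial data such that, for a.e.\ $t$, $\bw(t)$ minimises $J$ with weight $b(t)$ and $L=l(t)-\bu_{tt}(t)$. With $C$ independent of $b$ and the data,
\begin{equation}\label{acc}
\int_0^T\|\bu_{tt}\|_2^2\dd t\leq C\Big(1+\|\varphi^*(\beps(\bw_0))\|_1+\|l(0)\|_*+\int_0^T\|l_t\|_*\dd t\Big).
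\end{equation}
If $\hat\bu$ is the solution for $\hat b$, $\hat l$ and possibly different initial data, then $N=\|\bu-\hat\bu\|_2^2+\|\bw-\hat\bw\|_2^2$ satisfies
\begin{equation}\label{stab}
N'+\frac\eta2\|\bE-\hat\bE\|_2^2\leq C\Big(N+\|l-\hat l\|_{H^{-1}_D}^2+\int_\Omega|b-\hat b|^2\lambda(\bE)^{1-\bar a}\dd x\Big).
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal J_t$ be the functional $J$ with weight $b(t)$ and $L=l(t)$. Take a time step $h<1/\alpha$ with $T/h\in\mathbb N$, and write $d_h$ for the backward difference quotient. Starting from $\bu^0=\bu_0$ and $\bw^0=\bw_0$, define $\bu^m$ by $d_h\bu^m=\bw^{m-1}-\alpha\bu^{m-1}$, and let $\bw^m\in K$ minimise
\[
\mathcal J_{mh}(\bpsi)+\tfrac1{2h}\|\bpsi-\bw^{m-1}\|_2^2-\alpha(d_h\bu^m,\bpsi).
\]
By convexity $\alpha\bu^m\in K$, so $d_h\bu^m\in2K$, and
\begin{equation}\label{VI}
\mathcal J_{mh}(\bw^m)+(d_h\bw^m-\alpha d_h\bu^m,\bw^m-\bpsi)\leq\mathcal J_{mh}(\bpsi)\quad\text{for all }\bpsi\in K.
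\end{equation}
Take $\bpsi=\bw^{m-1}$. Since $b$ is non-increasing,
\[
\mathcal J_{mh}(\bw^m)+\tfrac h2\|d_h\bw^m\|_2^2\leq\mathcal J_{(m-1)h}(\bw^{m-1})+Ch+\int_{(m-1)h}^{mh}\|l_t\|_*\dd t.
\]
As $\mathcal J_t\geq-\|l(t)\|_*$, summation bounds $h\sum\|d_h\bw^m\|_2^2$ by the right-hand side of \eqref{acc}.

The set $K$ is bounded in $H^1$ and compact in $L^2$. Along a subsequence, the affine interpolants of $(\bu^m,\bw^m)$ therefore converge in $C([0,T];L^2)$, weakly in $W^{1,2}(0,T;L^2)$, and weakly in $H^1$ at each time. The limit satisfies $\bu_t=\bw-\alpha\bu$ and \eqref{acc}. Multiply \eqref{VI} by a non-negative continuous function of $t$, integrate, and use lower semi-continuity. We obtain
\[
\mathcal J_t(\bw(t))+(\bu_{tt}(t),\bw(t)-\bpsi)\leq\mathcal J_t(\bpsi)
\]
for all $\bpsi\in K$, at every Lebesgue point of $\bu_{tt}$ and of $t\mapsto\mathcal J_t(\bw(t))$. This proves existence.

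For two solutions, Lemma \ref{lem:EL} gives
\begin{equation}\label{diff}
(\bu_{tt}-\hat\bu_{tt},\bw-\hat\bw)+\int_\Omega(b\bT-\hat b\hat\bT):(\bE-\hat\bE)\dd x\leq\langle l-\hat l,\bw-\hat\bw\rangle.
\end{equation}
Since $\bu_{tt}=\bw_t-\alpha\bw+\alpha^2\bu$, Lemma \ref{lem:mono} and the Korn--Poincar\'e inequality yield \eqref{stab}, and hence uniqueness.
\end{proof}

\subsection{The phase field for a given displacement}
Put $V=\frac2\alpha\varphi^*(\beps(\alpha\bu))$. By \eqref{memory}, whenever $|\bE|\leq1$ we have
\begin{equation}\label{V}
0\leq V\leq M_0,\qquad|V(t)-V(s)|\leq M_0|t-s|,
\end{equation}
with $M_0$ depending only on $a$, $\alpha$ and $C_{**}$. For $y\in H^1(\Omega)$ define elements of $H^{-1}_D$ by
\[
\langle Ay,\chi\rangle=\int_\Omega2\epsilon\nabla y\cdot\nabla\chi+\frac{y\chi}{2\epsilon}\dd x,\qquad\cR_t(y)=A(y-1)+V(t)y.
\]
Inequalities in $H^{-1}_D$ are tested against $\chi\geq0$. The operator $\cR_t$ is the derivative of $\Psi_t(y)=\mathcal H(y)+\frac12\int V(t)y^2$, so \eqref{min} is equivalent to $\cR_t(v(t))\leq0$.

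\begin{proposition}\label{prop:v}
Let $V$ satisfy \eqref{V}. Let $v_0\in H^1_{D+1}$ satisfy $0\leq v_0\leq1$, \eqref{reg} and $\cR_0(v_0)\leq0$. There is a unique $v\in1+W^{1,\infty}(0,T;H^1_D)$ with $v(0)=v_0$ and
\begin{equation}\label{KKT}
v_t\leq0,\qquad\cR_t(v(t))\leq0\ \text{ for all }t,\qquad\langle\cR_t(v),v_t\rangle=0\ \text{ for a.e. }t.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] $0\leq v\leq1$, $\|v(t)\|_{1,2}\leq M_1$ and $|v_t|\leq M_1$, where $M_1$ depends on $V$ only through $M_0$. Moreover, $v(t)$ satisfies \eqref{reg} uniformly in $t$.
\item[(b)] Let $\hat v$ be the solution for a second potential $\hat V$ and the same $v_0$. Suppose that $|V(s)-\hat V(s)|\leq Z$ for all $s\leq t$, where $Z\in L^\infty(\Omega)$. If $2\leq p<\infty$ and $p(d-4)\leq2d$, then $\|v(t)-\hat v(t)\|_p\leq C\|Z\|_2$.
\end{itemize}
\end{proposition}
\begin{proof}
The difference $y$ of two solutions satisfies $\langle Ay+Vy,y_t\rangle\leq0$. Hence
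\begin{equation}\label{vuniq}
\frac{\mathrm d}{\mathrm dt}\langle Ay+Vy,y\rangle\leq M_0\|y\|_2^2,
\end{equation}
and uniqueness follows from Gronwall's inequality.

For existence, take a time step $h$, put $v^0=v_0$, and let $v^m$ minimise $\Psi_{mh}$ over $\{y\in H^1_{D+1}:y\leq v^{m-1}\}$. Write $\cR^m=\cR_{mh}$. Then $\langle\cR^m(v^m),y-v^m\rangle\geq0$ for all admissible $y$, and in particular $\cR^m(v^m)\leq0$. We have the comparison principle
\begin{equation}\label{comp}
y\in H^1(\Omega),\quad y\leq v^{m-1},\quad\cR^m(y)\leq0\quad\Longrightarrow\quad y\leq v^m.
\end{equation}
Indeed, $v^m+\chi$ is admissible for $\chi=(y-v^m)^+$. So $\langle\cR^m(y)-\cR^m(v^m),\chi\rangle\leq0$, which forces $\chi=0$.

Applying \eqref{comp} to $y=0$ and to $y=v^{m-1}-2\epsilon M_0h$ gives $v^m\geq0$ and $0\leq v^{m-1}-v^m\leq2\epsilon M_0h$. We also have $\langle\cR^m(v^m)-\cR^{m-1}(v^{m-1}),v^m-v^{m-1}\rangle\leq0$, whence $\|v^m-v^{m-1}\|_{1,2}\leq Ch$.

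Next we prove the Lewy--Stampacchia inequality
\begin{equation}\label{LS}
-\nu\leq A(v^m-1)\leq0,\qquad\nu:=M_0-A(v_0-1)\geq M_0.
\end{equation}
The upper bound follows from $\cR^m(v^m)\leq0$. The lower bound holds for $m=0$; assume it for $m-1$. Let $y$ minimise $\mathcal H(y)+\langle\nu,y-1\rangle$ over $\{y\in H^1_{D+1}:y\geq v^m\}$, so that $A(y-1)\geq-\nu$. The competitor $\min\{y,v^{m-1}\}$ and the induction hypothesis give $\langle A(y-v^{m-1}),(y-v^{m-1})^+\rangle\leq0$. Hence $y\leq v^{m-1}$, and each of $y$ and $v^m$ is admissible in the problem solved by the other. Adding the two variational inequalities,
\[
\langle A(y-v^m),y-v^m\rangle\leq\langle V(mh)v^m-\nu,y-v^m\rangle\leq0.
\]
Thus $y=v^m$, which proves \eqref{LS}.

Along a subsequence, the affine interpolants converge in $C([0,T];L^2)$, and weakly in $H^1$ at each time, to some $v$. All the bounds above pass to the limit, as does $\cR_t(v(t))\leq0$. By \eqref{LS}, $|\langle A(v(t)-1),\chi\rangle|\leq\langle\nu,|\chi|\rangle$, so $v(t)$ inherits \eqref{reg} from $v_0$. Summing the inequalities $\Psi_{mh}(v^m)\leq\Psi_{mh}(v^{m-1})$ and passing to the limit gives
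\[
\Psi_T(v(T))\leq\Psi_0(v_0)+\frac12\int_QV_tv^2\dd x\dd t.
\]
By the chain rule, this says $\int_0^T\langle\cR_t(v),v_t\rangle\dd t\leq0$. The integrand is non-negative, so it vanishes. This proves \eqref{KKT} and (a).

For (b), let $y\in H^1_D$ solve $Ay=Z$. By the maximum principle, $0\leq y\leq2\epsilon\|Z\|_\infty$. For $s\leq t$ we have $\cR_s(\hat v(s)-y)\leq(V-\hat V)\hat v-Z\leq0$. Since $\hat v$ is non-increasing, \eqref{comp} and induction give $\hat v(mh)-y\leq v^m$ for $mh\leq t$. Passing to the limit and exchanging the roles of $v$ and $\hat v$, we find $|v(t)-\hat v(t)|\leq y$. Finally, test $Ay=Z$ with $y^{p/2}$. The condition on $p$ gives $H^1\subset L^{4p/(p+2)}$, so
\[
\|y\|_p^{(p+2)/2}\leq C\|y^{(p+2)/4}\|_{1,2}^2\leq C\|Z\|_2\|y\|_p^{p/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}
Consider a triple with the properties listed in Definition \ref{def} before (i). We may take $\bpsi=\bu_t$ in \eqref{weak}, and $\mathcal F$ is absolutely continuous by \eqref{V}. The chain rule shows that the left-hand side of \eqref{energy} minus the right-hand side equals
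\begin{equation}\label{gap}
\int_0^t\langle\cR_s(v),v_t\rangle\dd s.
\end{equation}
So (ii) and (iii) together are equivalent to \eqref{KKT}. In that case $\Delta v(t)\in L^q(\Omega)$ by Proposition \ref{prop:v}, and $b(v(t))$ is locally Lipschitz. By Lemma \ref{lem:EL} and Proposition \ref{prop:int}, condition (i) is then equivalent to the minimality in Proposition \ref{prop:u}. That minimality also implies $\bT\in L^2(0,T;L^1)$.

Weak energy solutions therefore correspond exactly to the pairs in which $\bu$ is given by Proposition \ref{prop:u} with weight $b(v)$, and $v$ by Proposition \ref{prop:v} with the potential of $\bu$. For two displacements with the same initial data, \eqref{memory} lets us take $Z=C\int_0^t|\bE-\hat\bE|\dd s$ in Proposition \ref{prop:v}(b). The phase fields that they generate thus satisfy
\begin{equation}\label{vlip}
\|v(t)-\hat v(t)\|_p^2\leq C\int_0^t\|\bE-\hat\bE\|_2^2\dd s.
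\end{equation}

(a) Let $\mathcal C$ be the set of $v\in C([0,T];L^2)$ with $0\leq v\leq1$, $\|v(t)\|_{1,2}\leq M_1$ and $0\leq v(s)-v(t)\leq M_1(t-s)$ for $s\leq t$. It is non-empty, convex and compact. Applying Proposition \ref{prop:u} and then Proposition \ref{prop:v} defines a map from $\mathcal C$ to itself. If $v_n\to v$ in $\mathcal C$, then $\int_Q|b(v_n)-b(v)|^2\lambda(\bE)\to0$ by dominated convergence, so $\bE_n\to\bE$ in $L^2(Q)$ by \eqref{stab}. By \eqref{vlip} with $p=2$, the map is continuous. Schauder's theorem gives a fixed point. The regularity of $v$ is Proposition \ref{prop:v}(a).

(b) The exponent $p=2/\bar a$ is admissible in \eqref{vlip} when $a\geq1-\frac4d$. For two solutions, H\"older's inequality gives
\[
\int_\Omega|b(v)-b(\hat v)|^2\lambda(\bE)^{1-\bar a}\dd x\leq4\|v-\hat v\|_p^2\|\lambda(\bE)\|_1^{1-\bar a}.
\]
By \eqref{stab} and \eqref{vlip}, the function $Y=N+\frac\eta2\int_0^t\|\bE-\hat\bE\|_2^2\dd s$ satisfies $Y'\leq C(1+\|\lambda(\bE)\|_1)Y$ and $Y(0)=0$. Hence $Y=0$, and the solutions coincide.

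(c) By assumption, \eqref{diff} holds with $(\hat\bu_{tt},\hat\bw,\hat b,\hat l)$ replaced by $(\bu_2,\bw_0,b(v_0),l(0))$. We have $|b(v(t))-b(v_0)|\leq Ct$ and $\|l(t)-l(0)\|^2_{H^{-1}_D}\leq Ct$. So Lemma \ref{lem:mono} gives
\[
\frac{\mathrm d}{\mathrm dt}\|\bw-\bw_0\|_2^2\leq C\|\bw-\bw_0\|_2+Ct,
\]
and hence $\|\bw(h)-\bw_0\|_2\leq Ch$. Now apply \eqref{stab} to $\bu$ and $\bu(\cdot+h)$. Gronwall's inequality bounds $\sup_tN$ and $\int\|\bE(t+h)-\bE(t)\|_2^2\dd t$ by $Ch^2$. This gives the regularity of $\bu_{tt}$, and Lemma \ref{lem:EL} gives that of $\bT$.\qed

\section{Attainment of the Neumann boundary condition}\label{sec:neu}

We now determine when the penalisation vanishes. The two results are as follows.

\begin{theorem}\label{thm:yes}
Assume \textup{(H1)--(H3)}, with $\boldf(t)\in L^2(\Omega)^d$ and $\bg(t)\in L^2(\Gamma_N)^d$ for a.e.\ $t$. Suppose that either
\begin{itemize}
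\item[(A)] $a<\frac1{d-1}$, or
\item[(B)] $a=\frac1{d-1}$ and, for a.e.\ $t$, $\bg(t)=\bG\mathbf n$ for some symmetric $\bG\in H^1(\Omega)^{d\times d}$.
\end{itemize}
Then every weak energy solution has $\tg=0$. Thus the elastodynamic equation \eqref{weak} and the energy-dissipation equality \eqref{energy} hold without penalisation.
\end{theorem}

The condition on $\bg$ in (B) covers traction-free boundaries and $H^1$ pressure loads. If $\partial\Omega$ is $C^{1,1}$, it covers every $\bg\in H^{1/2}(\partial\Omega)^d$: extend $2\bg\odot\mathbf n-(\bg\cdot\mathbf n)\mathbf n\otimes\mathbf n$ into $\Omega$.

\begin{theorem}\label{thm:no}
Let $d\geq2$ and $a>\frac1{d-1}$, and let $T,\alpha,\epsilon,\eta>0$ be arbitrary. There are a Lipschitz domain $\Omega$, a Dirichlet part $\Gamma_D$, and time-independent $\boldf\in C^\infty(\overline\Omega)^d$ and $v_0\in C^\infty(\overline\Omega)$ with the following property. With $\bu_0=\bu_1=\mathbf0$ and $\bg=\mathbf0$, conditions \textup{(H1)--(H3)} hold, the weak energy solution is unique, and $\tg(t)\neq0$ on a set of times of positive measure.
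\end{theorem}

For these data there is no solution without penalisation. By \eqref{diss}, the energy balance without the work of $\tg$ is a strict inequality at $t=T$.

Both proofs use inner variations at a fixed time. We transport the displacement as a one-form, because for a smooth map $\Phi$
\begin{equation}\label{pull}
\beps\big(D\Phi^{\mathrm T}(\bw\circ\Phi)\big)=D\Phi^{\mathrm T}\big(\beps(\bw)\circ\Phi\big)D\Phi+\sum_j(w_j\circ\Phi)D^2\Phi_j.
\end{equation}
The skew part of $\nabla\bw$, which may be unbounded, does not appear.

\subsection{The case $a\leq\frac1{d-1}$}
Write $\Omega_N=\overline\Omega\setminus\overline{\Gamma_D}$. On a Lipschitz domain the phase field need not be Lipschitz up to $\Gamma_N$, but a weaker bound suffices.

\begin{lemma}\label{lem:b}
Let $v\in H^1(\Omega)$ satisfy $0\leq v\leq1$ and \eqref{reg}, and let $b=b(v)$. There is $\gamma\in(0,1)$ such that, for every compact $U\subset\Omega_N$ and all small $h$,
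\begin{equation}\label{bmod}
|b(x)-b(x')|\leq C_U\,h\,(\delta(x)+h)^{\gamma-1}\quad\text{for }x,x'\in U,\ |x-x'|\leq h.
\end{equation}
\end{lemma}
\begin{proof}
We use the De Giorgi--Nash--Moser theorem for the Neumann problem on a Lipschitz domain \cite[Section 3]{Ni}. It says that if $y\in H^1(\Omega)$ satisfies
\[
\int_\Omega\nabla y\cdot\nabla\chi\dd x=\int_\Omega f_0\chi+\boldf_1\cdot\nabla\chi\dd x+\int_{\partial\Omega}f_2\chi\dd S\quad\text{for all }\chi\in H^1(\Omega),
\]
with $f_0,\boldf_1,f_2\in L^q$ and $q>d$, then $y\in C^{0,\gamma}(\overline\Omega)$ for some $\gamma=\gamma(\Omega,q)>0$. For $\zeta\in C_c^\infty(\R^d\setminus\overline{\Gamma_D})$ we have
\[
\int_\Omega\nabla(\zeta v)\cdot\nabla\chi\dd x=\int_\Omega\nabla v\cdot\nabla(\zeta\chi)+2v\nabla\zeta\cdot\nabla\chi+v\chi\Delta\zeta\dd x-\int_{\partial\Omega}v\chi\,\partial_{\mathbf n}\zeta\dd S.
\]
By \eqref{reg} and duality, the theorem applies to $\zeta v$. We may assume $\gamma\leq1-d/q$. Since $\Delta v\in L^q$, the interior gradient estimate on $B_{\delta(x)/2}(x)$ gives $|\nabla v|\leq C\delta^{\gamma-1}$ locally in $\Omega_N$. Use H\"older continuity if $\delta(x)\leq2h$, and the gradient bound otherwise.
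\end{proof}

Theorem \ref{thm:yes} follows from this lemma and the next proposition, applied for a.e.\ $t$ with $L=l(t)-\bu_{tt}(t)$. With $b$ constant, the proposition also applies to the steady problem of \cite{BBMS} for the function $F$ in \eqref{const} and homogeneous Dirichlet data.

\begin{proposition}\label{prop:yes}
In the setting of Section \ref{sec:static}, let $\bw$ minimise $J$ and let $b$ satisfy \eqref{bmod}. Suppose that $L$ is given by $\boldf\in L^2(\Omega)^d$ and $\bg\in L^2(\Gamma_N)^d$, and that \textup{(A)} or \textup{(B)} holds. Then $\tg=0$.
\end{proposition}
\begin{proof}
Put $\theta=a(d-1)\in(0,1]$.

\emph{Step 1: a measure representing $\tg$.} By the Hahn--Banach theorem and Lemma \ref{lem:EL}, there is a functional $\mathfrak m$ on $L^\infty(\Omega;\R^{d\times d}_{sym})$ with
\[
\langle\mathfrak m,\beps(\bpsi)\rangle=\langle\tg,\bpsi\rangle\ \text{ for }\bpsi\in X,\qquad\|\mathfrak m\|=\|\tg\|_*=\langle\mathfrak m,\bE\rangle.
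\]
Its restriction to $C(\overline\Omega;\R^{d\times d}_{sym})$ is a Radon measure $\mu$ on $\overline\Omega$. By Lemma \ref{lem:dens} with $\Sigma=\overline{\Gamma_D}$, it suffices to prove $|\mu|(\Omega_N)=0$.

Fix $x_0\in\Omega_N$ and take $R$ and $\mathcal D$ as in \eqref{cone}. Write $B_s=B_s(x_0)$, and shrink $R$ so that $\overline{B_{2R}}\cap\overline{\Gamma_D}=\emptyset$. If $\|\bH\|_\infty\leq1$ and $\bH$ is continuous on $\overline\Omega\cap B_R$, then
\begin{equation}\label{slack}
\int_{\overline\Omega\cap B_R}(1-|\bH|)\dd|\mu|\leq\langle\mathfrak m,\bE-\bH\rangle.
\end{equation}
Indeed, for $\bS\in C_c(B_R;\R^{d\times d}_{sym})$ with $|\bS|\leq1$, the field $\bH+(1-|\bH|)\bS$ has norm at most one. The value of $\mathfrak m$ on it is thus at most $\langle\mathfrak m,\bE\rangle$, and we take the supremum over $\bS$.

\emph{Step 2: an inward variation.} Let $\zeta\in C_c^\infty(B_{2R};[0,1])$ equal $1$ on $B_R$. For $y\in\mathcal D$ and small $h>0$, the map $\Phi(x)=x+h\zeta(x)y$ is a diffeomorphism of $\R^d$. By \eqref{cone}, $\Phi(\Omega)\subset\Omega$ and
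\begin{equation}\label{layer}
\Omega\cap B_{R/2}\cap\{\delta<ch\}\subset\Omega\setminus\Phi(\Omega)\subset\{\delta\leq h\}.
\end{equation}
By \eqref{pull}, $\bw_{h,y}=D\Phi^{\mathrm T}(\bw\circ\Phi)$ belongs to $X$ and $\|\beps(\bw_{h,y})-\bE\circ\Phi\|_\infty\leq Ch$. We claim that
\begin{equation}\label{load}
|\langle L,\bw_{h,y}-\bw\rangle|\leq Ch^\theta.
\end{equation}
In case (A), Lemma \ref{lem:dens} gives $\|\bw_{h,y}-\bw\|_\infty\leq Ch^\theta$. In case (B), $\langle L,\bpsi\rangle=\int_\Omega(\boldf+\diver\bG)\cdot\bpsi+\bG:\beps(\bpsi)\dd x$. We have $\|\bw_{h,y}-\bw\|_2\leq Ch\|\bw\|_{1,2}$, and a change of variables gives
\[
\Big|\int_\Omega\bG:(\bE\circ\Phi-\bE)\dd x\Big|\leq\|\bG\circ\Phi-\bG\|_1+Ch\|\bG\|_1+\int_{\Omega\cap\{\delta\leq h\}}|\bG|\dd x\leq Ch\|\bG\|_{1,1}.
\]
This proves \eqref{load}.

By convexity, $\bT:(\bE\circ\Phi-\bE)\leq\varphi^*(\bE)\circ\Phi-\varphi^*(\bE)$. Changing variables and using \eqref{bmod} and \eqref{load}, we obtain
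\[
\langle\tg,\bw-\bw_{h,y}\rangle+\int_{\Omega\setminus\Phi(\Omega)}b\,\varphi^*(\bE)\dd x\leq Ch^\theta+Ch\int_{\Omega\cap B_{2R}}(\delta+h)^{\gamma-1}\varphi^*(\bE)\dd x.
\]
The average of $\bw_{h,y}$ over $y\in\mathcal D$ lies in $X$. Its strain is within $Ch$ in $L^\infty$ of
\[
\bE_h(x)=\fint_{\mathcal D}\bE(x+h\zeta(x)y)\dd y,
\]
which is continuous on $\overline\Omega\cap B_R$. The functional $\tg$ commutes with this average by Fubini's theorem. So \eqref{slack} and \eqref{layer} give
\begin{multline}\label{key}
\int_{\overline\Omega\cap B_R}(1-|\bE_h|)\dd|\mu|+\eta\int_{\Omega\cap B_{R/2}\cap\{\delta<ch\}}\varphi^*(\bE)\dd x\\
\leq Ch^\theta+Ch\int_{\Omega\cap B_{2R}}(\delta+h)^{\gamma-1}\varphi^*(\bE)\dd x.
\end{multline}

\emph{Step 3: iteration.} Suppose that, for some $\beta\geq0$ and every compact $U\subset\Omega_N$,
\begin{equation}\label{beta}
\int_{U\cap\{\delta<h\}}\varphi^*(\bE)\dd x\leq C_Uh^\beta\quad\text{for all }h>0.
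\end{equation}
This is true for $\beta=0$. Let $\beta'=\min\{\theta,\beta+\gamma/2\}$. Then $h(\delta+h)^{\gamma-1}\leq Ch^{\beta'}(1+\delta^{\gamma-\beta'})$. Since $\beta'-\gamma<\beta$, a dyadic decomposition shows that $\delta^{\gamma-\beta'}\varphi^*(\bE)$ is integrable on each $U$. The right-hand side of \eqref{key} is therefore $O(h^{\beta'})$. As $x_0$ is arbitrary, \eqref{beta} holds with $\beta'$. After finitely many steps $\beta'=\theta$, and then
\begin{equation}\label{rate}
\int_{\overline\Omega\cap B_R}(1-|\bE_h|)\dd|\mu|\leq Ch^\theta.
\end{equation}

\emph{Step 4: $\mu$ is carried by a set of zero length.} Let $\Theta_h(x)=h^{-1}\int_{\Omega\cap B_h(x)}\lambda(\bE)$. Since $a\leq1$, we have $1-|\bE|\geq1-|\bE|^a=\lambda(\bE)^{-a}$. For $x\in\overline\Omega\cap B_R$, Jensen's inequality gives
\[
1-|\bE_h(x)|\geq\Big(\fint_{\mathcal D}\lambda(\bE(x+hy))\dd y\Big)^{-a}\geq c\,h^{a(d-1)}\Theta_h(x)^{-a}.
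\]
By \eqref{rate}, $\int_{\overline\Omega\cap B_R}\Theta_h^{-a}\dd|\mu|\leq C$. Fatou's lemma shows that $\limsup_{h\to0}\Theta_h>0$ at $|\mu|$-a.e.\ point of $\Omega_N$. Because $\lambda(\bE)\in L^1(\Omega)$, the set of such points is $\mathcal H^1$-null \cite[Section 2.4.3]{EG}. Here $\mathcal H^1$ is the one-dimensional Hausdorff measure.

\emph{Step 5: $\mu$ vanishes on sets of zero length.} This is a known property of normal one-dimensional currents \cite{Fe}, and we give the short argument. Let $Z\subset\Omega_N$ be compact with $\mathcal H^1(Z)=0$. Its projection $Z_j$ on the $j$-th axis is compact and Lebesgue null. For $\chi\in C_c^\infty(\R^d\setminus\overline{\Gamma_D})$ put
\[
\bpsi_n(x)=\chi(x)\,\be_i\int_0^{x_j}\big(1-n\dist(s,Z_j)\big)^+\dd s.
\]
These $C^1$ fields are bounded in $X$ and tend to zero uniformly and in $H^1$. Hence
\[
0=\lim_{n\to\infty}\langle\tg,\bpsi_n\rangle=\lim_{n\to\infty}\int_{\overline\Omega}\beps(\bpsi_n):\mathrm d\mu=\int_{\{x_j\in Z_j\}}\chi\dd\mu_{ij}.
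\]
As $\chi$, $i$ and $j$ are arbitrary, $|\mu|(Z)=0$. Step 4 and inner regularity now give $|\mu|(\Omega_N)=0$.
\end{proof}

\subsection{The case $a>\frac1{d-1}$}
The body in our example is a ring that is clamped on the outside. If $d\geq3$, it tapers to a sharp inner edge. A large force pushes the inner edge outwards, and we show that no integrable stress can balance it.

\begin{proof}[Proof of Theorem \ref{thm:no}]
\emph{Step 1: the data.} Write $x=(x',z)\in\R^2\times\R^{d-2}$, $r=|x'|$, $\rho=r-1$ and $\be_\rho=(x'/r,0)$. With $\kappa=1/200$ let
\[
\omega=\{y=(\rho,z):0<\rho<\pi,\ |z|<\kappa\min\{\rho,1\}\},\qquad\Omega=\{x:(\rho,z)\in\omega\},
\]
and let $\Gamma_D=\{\rho=\pi,\ |z|<\kappa\}$. If $d=2$, all terms in $z$ are absent. The cross-section $\omega$ is convex, so $\Omega$ is Lipschitz. Note that
\begin{equation}\label{integ}
\int_\Omega\rho^{-\tau}\dd x<\infty\quad\text{for }\tau<d-1.
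\end{equation}

Let $M_0$ be the constant in \eqref{V} for $C_*=0$, and put $v_*=(1+2\epsilon M_0)^{-1}$. Define $v_0=v_*$ for $\rho\leq1$, and
\[
v_0=v_*+(1-v_*)\exp\Big(\frac m{\pi-1}-\frac m{\rho-1}\Big)\quad\text{for }\rho>1.
\]
Then $\partial_{\mathbf n}v_0=0$ a.e.\ on $\Gamma_N$. For large $m$ we have $2\epsilon\Delta v_0\geq(\frac1{2\epsilon}+M_0)(v_0-v_*)$, which means that
\begin{equation}\label{v0}
A(v_0-1)+M_0v_0\leq0.
\end{equation}
So (H3) holds, and $v\equiv v_0$ solves \eqref{KKT} for every potential satisfying \eqref{V}. By Propositions \ref{prop:v} and \ref{prop:u}, the weak energy solution has $v\equiv v_0$ and is unique, whatever the load. The weight $b=b(v_0)$ is constant on $\{\rho<1\}$.

For $P>1$ choose $\beta\in C_c^\infty(0,1/P)$ with $\beta\geq0$ and $\int_\Omega\beta(\rho)\dd x=1$, and set
\[
\boldf=P\beta(\rho)\big(\be_\rho+(0,z)/\rho\big).
\]
By uniqueness, $\bw$ is equivariant under $O(2)\times O(d-2)$. We identify an equivariant field with a field $\bpsi=(\psi_\rho,\bpsi_z)$ on $\omega$. Its strain is block diagonal, with hoop entry $\psi_\rho/r$ and remaining block $\beps_y(\bpsi)$. Also $\boldf\cdot\bpsi=P\beta\,y\cdot\bpsi/\rho$. We write $\bE=(e,\bE')$, where $e=w_\rho/r$ and $\bE'=\beps_y(\bw)$, and we abbreviate $\lambda=\lambda(\bE)$.

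Suppose, for a contradiction, that $\tg=0$ a.e.\ for a sequence $P\to\infty$. Since $\|l\|_*\leq CP$, estimate \eqref{acc} provides for each $P$ a time at which $\|\bu_{tt}\|_2\leq C\sqrt P$ and
\begin{equation}\label{eq}
\int_\Omega b\bT:\beps(\bpsi)\dd x=\int_\Omega(\boldf-\bu_{tt})\cdot\bpsi\dd x\quad\text{for all }\bpsi\in X.
\end{equation}
We work at this time. Constants are independent of $P$, and $o(\cdot)$ refers to $P\to\infty$.

\emph{Step 2: pointwise bounds near the edge.} Let $\sigma=1-w_\rho(0)$. Then $\sigma\geq0$, because $e\leq1$. By symmetry, $\bw_z$ is parallel to $z$ and vanishes at $z=0$. Put $\bW=\bw-\bw(0)$ on $\omega$. If $|\bE'|\leq S$ on the convex set $\omega\cap\{\rho<\rho_1\}$, then $|(\bW(y)-\bW(y'))\cdot(y-y')|\leq S|y-y'|^2$ on its closure. Taking $y'=(\rho,0)$ and $y'=0$, we find there
\begin{equation}\label{W}
|\bW_z|\leq\kappa\rho S,\qquad|y\cdot\bW|\leq2\rho^2S,\qquad|W_\rho|\leq(1+2\kappa^2)\rho S\leq2\rho S.
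\end{equation}
We have $1-e=(\rho+\sigma-W_\rho)/r$. So \eqref{W} with $S=1$ gives $1-e\leq3(\rho+\sigma)$, and hence
\begin{equation}\label{Ep}
|\bE'|^2\leq1-e^2\leq6(\rho+\sigma).
\end{equation}
Thus \eqref{W} also holds with $S=\sqrt{6(\rho+\sigma)}$. With $\rho_0=10^{-3}$, it follows that
\begin{equation}\label{hoop}
1-e\geq\tfrac12(\rho+\sigma),\qquad e>0,\qquad e^2/r\geq\tfrac34\qquad\text{if }\rho,\sigma\leq\rho_0.
\end{equation}

\emph{Step 3: the stress gathers at the edge.} By Lemma \ref{lem:EL}, $\int_\Omega\lambda\leq CP$. Since $|\bE|\to1$ as $|\bT|\to\infty$, this implies $\int_\Omega|\bT|(1-|\bE|)=o(P)$. The field $\bw_*=\cos(\rho/2)\be_\rho$ lies in $X$, and
\[
|\beps(\bw_*)|\leq\max\{\tfrac12,\tfrac1r\}\leq1-\tfrac\rho7.
\]
We have $\int\boldf\cdot\bw_*=P+o(P)$ and, by \eqref{W}, $\int\boldf\cdot\bw=P(1-\sigma)+O(1)$. Testing \eqref{eq} with $\bw_*$ gives
\begin{equation}\label{big}
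\int_\Omega\lambda\dd x\geq cP.
\end{equation}
Testing with $\bw-\bw_*$ gives $P\sigma+\int b|\bT|(|\bE|-1+\rho/7)\leq o(P)$. Therefore
\begin{equation}\label{small}
\sigma\to0,\qquad\int_\Omega\rho\lambda\dd x=o(P).
\end{equation}

\emph{Step 4: a variation along the rays from the edge.} Take $P$ so large that $\sigma<\rho_0$, and let $s\in(\sigma,\rho_0)$. Fix $\chi\in C_c^\infty([0,1);[0,1])$ with $\chi=1$ on $[0,\rho_0]$, and define
\[
\phi(\rho)=\frac{\chi(\rho)}{\rho+s},\qquad\xi(\rho)=\rho\phi(\rho),\qquad Y(y)=\phi(\rho)y.
\]
For small $|h|$, the map $\Phi_h=\mathrm{id}+hY$ is a diffeomorphism of $\omega$ onto itself. We test \eqref{eq} with
\[
\bpsi_h=\frac{D\Phi_h^{\mathrm T}(\bW\circ\Phi_h)-\bW}h-\xi'\bW,\qquad h<0.
\]
By \eqref{pull} and $w_\rho\circ\Phi_h=(r+h\xi)\,e\circ\Phi_h$, the strain of $\bpsi_h$ is $h^{-1}(\bE\circ\Phi_h-\bE)+\bB_h$. For fixed $s$, the fields $\bB_h$ are uniformly bounded, and as $h\to0$ they converge in measure to $\bB=(B,\bB')$, where
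\begin{align*}
B&=(\xi e+\phi'z\cdot\bW_z)/r,\\
\bB'&=DY^{\mathrm T}\bE'+\bE'DY-\xi'\bE'+\sum_jW_jD^2Y_j-\xi''\be_\rho\odot\bW\\
&=DY^{\mathrm T}\bE'+\bE'DY-\xi'\bE'+\phi''\big[(z\cdot\bW_z)\,\be_\rho\otimes\be_\rho-\rho\,\be_\rho\odot\bW_z\big].
\end{align*}
The correction $-\xi'\bW$ was chosen to cancel the term $\xi''W_\rho\,\be_\rho\otimes\be_\rho$. Moreover,
\[
\bpsi_h\to\bpsi:=\phi\,(y\cdot\nabla)\bW+DY^{\mathrm T}\bW-\xi'\bW\quad\text{in }L^2.
\]
Since $h<0$, convexity gives $h^{-1}\bT:(\bE\circ\Phi_h-\bE)\geq h^{-1}(\varphi^*(\bE)\circ\Phi_h-\varphi^*(\bE))$. We change variables, recalling that $\mathrm dx=2\pi r\dd y$, and let $h\uparrow0$. This yields
\begin{equation}\label{inner}
\int_\Omega\lambda\,\bE:\bB\dd x\leq\int_\Omega\varphi^*(\bE)\Big(\xi'+(d-2)\phi+\frac\xi r\Big)\dd x+\frac1{b(v_*)}\int_\Omega(\boldf-\bu_{tt})\cdot\bpsi\dd x.
\end{equation}

We claim that the right-hand side is $o(P)$, uniformly in $s$. If $d=2$, then $a>1$, so $\varphi^*(\bE)$ is bounded by \eqref{growth}. As $\int_0^1|\xi'|\dd\rho\leq C$, the first integral is $O(1)$. If $d\geq3$, choose $a'\leq a$ with $\frac1{d-1}<a'<1$. Then $\varphi^*(\bE)\leq C\lambda^{1-a'}$, and the bracket is bounded by $C/\rho$. By H\"older's inequality and \eqref{integ}, the first integral is $O(P^{1-a'})$.

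For the second integral, $|DY|+|\xi'|\leq C/\rho$ and \eqref{W} give $\|\bpsi\|_2\leq C$. So the inertial term is $O(\sqrt P)$. Since $DY\,y=\xi'y$, we have $y\cdot\bpsi=\phi\,\bE'y\cdot y$. By \eqref{Ep}, the force term is at most $2P\sqrt{6(P^{-1}+\sigma)}=o(P)$. This proves the claim.

\emph{Step 5: the contradiction.} On $\{\rho\geq\rho_0\}$ we have $|\bB|\leq C$, so by \eqref{small} this region contributes $o(P)$ to the left-hand side of \eqref{inner}. On $\{\rho<\rho_0\}$ we have $\phi'=-\phi^2$, $\phi''=2\phi^3$, $\xi'=s\phi^2\leq\phi$ and
\[
DY=\mathrm{diag}(\xi',\phi,\dots,\phi)+\phi'\,z\otimes\be_\rho.
\]
We use \eqref{W} and \eqref{Ep}, in which $6(\rho+\sigma)\leq6/\phi$. They give
\[
eB\geq\xi\Big(\frac{e^2}r-\kappa\Big),\qquad\bE':(DY^{\mathrm T}\bE'+\bE'DY-\xi'\bE')\geq\xi'|\bE'|^2-12\kappa\xi.
\]
The term containing $\phi''$ contributes at most $4\phi^3\rho|\bW_z||\bE'|\leq24\kappa\xi$ in absolute value. Since $37\kappa<\frac14$, \eqref{hoop} gives $\bE:\bB\geq\frac12\xi+\xi'|\bE'|^2$. Letting $s\downarrow\sigma$ and using Fatou's lemma, we conclude that
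\begin{equation}\label{final}
\int_{\{\rho<\rho_0\}}\lambda\Big(\frac\rho{2(\rho+\sigma)}+\frac{\sigma|\bE'|^2}{(\rho+\sigma)^2}\Big)\dd x=o(P).
\end{equation}

Split $\{\rho<\rho_0\}$ into two sets. Where $|\bE'|^2\geq\frac14(\rho+\sigma)$, the bracket in \eqref{final} is at least $\frac14$, so the integral of $\lambda$ over this set is $o(P)$. On the other set, \eqref{hoop} gives
\[
1-|\bE|^2\geq1-e-|\bE'|^2\geq\rho/4.
\]
There $\lambda\leq C\rho^{-1/a}$, which is integrable by \eqref{integ} because $a>\frac1{d-1}$. Together with \eqref{small}, this shows that $\int_\Omega\lambda=o(P)$, contradicting \eqref{big}. The theorem therefore holds for every sufficiently large $P$.
\end{proof}

\subsection{The rate-dependent problem}
Finally, we apply these results to the model of \cite[Section 3]{P}. There $k>\frac d2+1$ and $b(v)=(v^+)^2+\eta$, so $Vv$ is replaced by $Vv^+$ in $\cR_t$. Theorem 3.2 and Propositions 3.5 and 3.6 of \cite{P} provide a triple $(\bu,\bT,v)$ which satisfies \eqref{const}, with $\bT\in L^\infty(0,T;L^1)$, $v\in W^{1,\infty}(0,T;H^k)$, $v_t\leq0$ and, for a.e.\ $t$,
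\begin{equation}\label{Pmin}
\langle\cR_t(v),\chi\rangle+(v_t,\chi)_{H^k}\geq0\quad\text{for all }\chi\in H^k\cap H^1_D\text{ with }\chi\leq0.
\end{equation}
It satisfies \eqref{energy} with ``$\leq$'', and with $\|v_t\|_{k,2}^2$ in place of $\langle\tg,\bu_t\rangle$. It is the limit of solutions $(\bu^n,\bT^n,v^n)$ of unpenalised problems, in which $F(\bT)$ is replaced by $F(\bT)+\bT/n$ and the load is modified only for $t\leq1/n$. Here $\bT^n\to\bT$ a.e., $v^n\to v$ uniformly, and $\bu^n\to\bu$ weakly-$*$ in $W^{2,\infty}(0,T;L^2)\cap W^{1,\infty}(0,T;H^1_D)$. We define $\tg$ by \eqref{weak}.

\begin{corollary}
If $a$, $\boldf$ and $\bg$ are as in Theorem \ref{thm:yes}, this solution has $\tg=0$ and its energy inequality is an equality. If $a>\frac1{d-1}$ and the data are those of Theorem \ref{thm:no}, then $\tg\neq0$.
\end{corollary}
\begin{proof}
Let $\|\bpsi\|_X<1$ and $0\leq\vartheta\in C_c(0,T)$. Test the approximate equations with $\vartheta(\bw^n-\bpsi)$. The functions $\bT^n:\beps(\bw^n-\bpsi)$ are uniformly bounded below, and $\bw^n\to\bw$ in $L^2(Q)$. Fatou's lemma gives $\int_0^T\vartheta\langle\tg,\bw-\bpsi\rangle\dd t\geq0$. Passing to Lebesgue points, $\langle\tg,\bw\rangle=\|\tg\|_*$ for a.e.\ $t$. The weight $b(v(t))$ is Lipschitz on $\overline\Omega$, and the value of its upper bound plays no role in Lemma \ref{lem:EL} or Proposition \ref{prop:yes}. So in the first case $\tg=0$.

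Whenever $\tg=0$, the computation leading to \eqref{gap} turns the energy inequality into
\[
\int_0^t\langle\cR_s(v),v_t\rangle+\|v_t\|_{k,2}^2\dd s\leq0.
\]
The integrand is non-negative by \eqref{Pmin}. Hence it vanishes, and the energy equality holds.

The data of Theorem \ref{thm:no} are smooth, with $\bu_0=\bu_1=\mathbf0$ and $\bg=\mathbf0$, so they satisfy the assumptions of \cite{P}. Suppose that $\tg=0$. By the previous paragraph and \eqref{v0}, $\langle\cR_t(v)-\cR_t(v_0),v_t\rangle\leq0$. So $y=v-v_0$ satisfies \eqref{vuniq} as long as $v>0$. Since $v$ is continuous on $\overline Q$ and $v_0\geq v_*>0$, it follows that $v\equiv v_0$. The triple is then a weak energy solution in the sense of Definition \ref{def} with $\tg=0$. This contradicts Theorem \ref{thm:no}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:dens}}
Let $\bpsi\in K$, so that $\|\bpsi\|_{1,2}\leq C$. Fix $x_0\in\overline\Omega$ and take $R,c,h_0,\mathcal D$ as in \eqref{cone}. Let $\varrho\in C_c^\infty(\mathcal D)$ be non-negative with integral one. The function
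\[
\Psi(x,h)=\int\bpsi(x+hy)\varrho(y)\dd y
\]
is defined and smooth for $0<h\leq h_0$ and $\dist(x,\overline\Omega\cap B_{2R}(x_0))<ch$. By \eqref{second} and one integration by parts in $y$, all its second derivatives in $(x,h)$ are bounded by $C/h$. At $h=h_0$, the function and its first derivatives are bounded by $C$. Integrating in $h$, we get $|\nabla_{x,h}\Psi|\leq C\log(2h_0/h)$.

Hence $\Psi(\cdot,h)$ converges uniformly on $\overline\Omega\cap B_{2R}(x_0)$ to a bounded continuous representative of $\bpsi$, and $|\Psi(\cdot,h)-\bpsi|\leq Ch\log(2h_0/h)$. For nearby points $x$ and $x'$, compare $\bpsi$ with $\Psi(\cdot,h)$ for $h=2|x-x'|/c$. A finite covering of $\overline\Omega$ then gives the stated modulus of continuity.

Now suppose that $\bpsi$ vanishes on $\Sigma$, and let $\delta_\Sigma=\dist(\cdot,\Sigma)$. Near $\Sigma$ we have $|\bpsi|\leq C\delta_\Sigma\log(1/\delta_\Sigma)$. We use Ahlfors' cut-off function. Let $\chi_j=2-j^{-1}\log\log(1/\delta_\Sigma)$ where this lies in $[0,1]$, extended by $0$ closer to $\Sigma$ and by $1$ further away. Then $|\bpsi||\nabla\chi_j|\leq C/j$. So the fields $\chi_j\bpsi$ are bounded in $X$, vanish near $\Sigma$, and converge to $\bpsi$ in $H^1$.

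Finally, let $(\zeta_i)$ be a smooth partition of unity subordinate to the finite covering, and let $\Psi_i$ be the corresponding averages of $\chi_j\bpsi$. The fields $\sum_i\zeta_i\Psi_i(\cdot,h)$ are smooth on $\overline\Omega$ and vanish near $\Sigma$ for small $h$. Their strains are bounded independently of $j$ and $h$, and they converge to $\chi_j\bpsi$ in $H^1$ as $h\to0$. A diagonal sequence has the required properties.\qed

\end{document}
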